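\documentclass[12pt]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ksing}{K_{\mathrm{Sing}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\thispagestyle{empty}
\vspace*{\fill}
\begin{center}
{\Huge\textsf{$H_T$-Vertex Algebras}\par}\bigskip
{\Large\textsf{and}\par}\bigskip
{\Huge\textsf{Expansions at the Integers}\par}\bigskip
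\textsf{Claude. Autonomous unpublished manuscript}
\end{center}
\vspace*{\fill}

\begin{quote}\small
\textsc{Abstract.} Let $H_T=\C[T,T^{-1}]$ be the group algebra of the
integers. We give a short, self-contained proof of Bergvelt's existence
and uniqueness theorems for $H_T$-vertex algebras. Each field is replaced
by its Laurent expansions at the integers. The axioms can then be read
off from one series in two variables, by restricting it to shifted
diagonals and to the two axes. The existence theorem was stated under a
standing convention on fields. We show that a weak form of this
convention is necessary and sufficient for its conclusion. The affine and
Toda $H_T$-vertex algebras are obtained as examples.
\end{quote}
\vspace*{\fill}
\clearpage

\tableofcontents

\chapter{Introduction}

\section{Classical Vertex Algebras and Generating Fields}

We start with the classical situation. There a field on a vector space
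$V$ is a linear map $a(z)\colon V\to V((z))$, and two fields are local if
a power of $z-w$ kills $[a(z),b(w)]$. A vertex algebra has a field for
each of its vectors, but in examples only a few fields are given, such as
the currents of an affine Lie algebra. The existence theorem of Frenkel,
Kac, Radul and Wang (\cite{FKRW}) supplies the rest, as iterated normal
ordered products. The usual proof shows by Dong's lemma that these
products are local, and by Goddard's uniqueness theorem (\cite{God}) that
each is determined by the vector it creates. See Kac
(\cite[Thm.~4.5]{Kac}) or De Sole and Kac (\cite[Thm.~1.5]{DSK}).

The symmetry behind this theory is the Hopf algebra $\C[D]$ generated by
the translation operator. Borcherds (\cite{Bor}) proposed allowing other
Hopf algebras. Bergvelt (\cite{Ber05}) carried this out for
$H_T=\C[T,T^{-1}]$, the symmetry of the infinite Toda lattice. His fields
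$a(\tau)$ may have poles at any integers, and locality is replaced by
\[
p(\tau_1-\tau_2)[a(\tau_1),b(\tau_2)]=0
\]
for some nonzero polynomial $p$. His work leads up to a uniqueness
theorem and an existence theorem (\cite[Ch.~6, \S7 and \S9]{Ber05}), from
which he obtains the affine and Toda $H_T$-vertex algebras. These are the
results proved in this paper.

\section{Expansions at the Integers}
\label{sec:method}

Bergvelt expands fields in the falling factorials
$\tau(\tau-1)\cdots(\tau-k)$ and their inverses, and develops a calculus
of twisted exponentials and Dirac distributions for this purpose. He
proves Dong's lemma with the help of an elimination lemma for polynomials
in two variables. He then shows that a second set of axioms implies his
first, and for existence he refers to the argument in \cite{Kac}. The
published account \cite{Ber07} is a summary, and we know of no other
proof.

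We observe instead that a field is nothing but a family of ordinary
Laurent series $a(n+z)$, $n\in\Z$, with finitely many poles on each
vector. This allows us to substitute into the series
\[
\Phi(\tau_1,\tau_2)=p(\tau_1-\tau_2)a(\tau_1)b(\tau_2),
\]
and the proof consists of two such substitutions.
\begin{itemize}
\item On the lines $\tau_1=\tau_2+d$, $d\in\Z$, the derivatives of $\Phi$
  give the normal ordered products. Dong's lemma becomes the Leibniz
  rule.
\item On the two axes, $\Phi$ applied to the vacuum gives the two sides
  of the skew-symmetry axiom. So skew-symmetry holds before vertex
  operators have been defined, and it shows that they are well defined.
\end{itemize}
The Hopf algebra calculus, the elimination lemma and the second set of
axioms are not needed. The existence proof does not use the uniqueness
theorem, and we quote no theorem on classical vertex algebras.

Several of the ingredients are known. Products of fields are written as
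derivatives on the diagonal by Nikolov (\cite[Thm.~2.1]{Nik}), who uses
them for an existence theorem in higher dimensions. Li (\cite[\S3]{Li})
defines products in this way on the lines $x_1=\alpha x_2$. For shifted
lines and series expanded at infinity see Li and Mu (\cite{LM}). The plan
of inverting the map from fields to vectors is that of \cite{DSK}, and
the skew-symmetry computation is modelled on the classical one
(\cite[\S4.2]{Kac}). Our families of Laurent series are the classical
adeles of the line, taken at the integers only. Those without poles
already occur in \cite[Ch.~2, \S8]{Ber05}. Our contribution is to
identify Bergvelt's fields and products in these terms, and to derive the
short proof from this.

One point in the statement of the existence theorem needs care. It is a
standing convention in \cite[Ch.~6, \S2]{Ber05} that the holomorphic part
of a field equals its expansion in a dual basis of $H_T$, so that it is
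determined by its values at the integers. This is a restriction, as
$\sin2\pi\tau$ shows. Without it the theorem is false
(Example~\ref{ex:counter}). We prove the theorem assuming the convention
only on the vacuum vector, and we show that this much follows from the
conclusion. It is equivalent to the presence of a translation operator
$D$, which in the examples is evident.

In Chapter~\ref{chap:fields} we expand fields and compute their normal
ordered products. In Chapter~\ref{chap:VA} we prove the two theorems and
treat the examples.

\chapter{Fields and their Expansions}
\label{chap:fields}

\section{Distributions}

We recall the setting of \cite{Ber05}. Let $K$ be the algebra of rational
functions of $\tau$ whose finite poles are integers. Then
$K=\C[\tau]\oplus\Ksing$, where $\Ksing$ has basis $(\tau-n)^{-k-1}$,
$n\in\Z$, $k\ge0$. The \emph{trace} $\Tr\colon K\to\C$ is the sum of the
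residues at the integers.

A \emph{distribution} with values in a vector space $W$ is a linear map
$\mathcal D\colon K\to W$. It is \emph{holomorphic} if it vanishes on
$\C[\tau]$, and its \emph{constant term} is then $\mathcal D(1/\tau)$. It
has \emph{rational singularities} if there is $r\in W\otimes\Ksing$ with
$\mathcal D(F)=\Tr(Fr)$ for all $F\in\C[\tau]$. The shift and the
derivative of $\mathcal D$ are the distributions
\begin{equation}\label{eq:action}
F\mapsto\mathcal D\bigl(F(\tau-1)\bigr),\qquad F\mapsto-\mathcal D(F').
\end{equation}

\section{Kernels}

Let $\A(W)$ be the space of families $u=(u(n+z))_{n\in\Z}$ of series
$u(n+z)\in W((z))$, all but finitely many of which lie in $W[[z]]$. No
relation is imposed between the series at different integers. Let
$\cO(W)$ be the subspace of families without poles. For $u\in\cO(W)$ we
write $u(n)$ for the constant term of $u(n+z)$. The families $u(\tau+1)$,
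$u(-\tau)$ and $\partial u$ have $n$-th component $u(n+1+z)$, $u(-n-z)$
and $\partial_zu(n+z)$. We put
\[
\Tr u=\sum_{n\in\Z}\Res_z u(n+z),\qquad \partial^{(j)}=\partial^j/j!.
\]

The ring $\A=\A(\C)$ acts on $\A(W)$. By Laurent expansion it contains
all rational functions, so \emph{every nonzero polynomial is a unit of
$\A$}. Write $\cO=\cO(\C)$. Subtracting principal parts gives
\begin{equation}\label{eq:split}
\A(W)=(W\otimes\Ksing)\oplus\cO(W).
\end{equation}
Taking $W=\C$ and multiplying by a nonzero polynomial $q$, we find
\begin{equation}\label{eq:dense}
\A=K+q\cO.
\end{equation}

\begin{lem}\label{lem:kernel}
Sending $u\in\A(W)$ to $\mathcal D_u\colon F\mapsto\Tr(Fu)$ is a
bijection onto the distributions with rational singularities. The
distribution $\mathcal D_u$ is holomorphic if and only if $u\in\cO(W)$,
and then its constant term is $u(0)$.
\end{lem}

\begin{proof}
For $h\in\cO(W)$ the distribution $\mathcal D_h$ is holomorphic, and its
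value at $(\tau-n)^{-k-1}$ is the coefficient of $z^k$ in $h(n+z)$. So
$\cO(W)$ is mapped bijectively onto the holomorphic distributions. By
definition the distributions with rational singularities are then the
$\mathcal D_{r+h}$ with $r\in W\otimes\Ksing$ and $h\in\cO(W)$. If
$r\ne0$, there is a polynomial $F$ such that $Fr$ has exactly one finite
pole, and this pole is simple. Then $\mathcal D_{r+h}(F)\ne0$, so
$\mathcal D_{r+h}$ is not holomorphic. The lemma now follows from
\eqref{eq:split}.
\end{proof}

We identify $\mathcal D_u$ with its \emph{kernel} $u$. The trace is shift
invariant and kills derivatives, so the distributions \eqref{eq:action}
have kernels $u(\tau+1)$ and $\partial u$. The algebra
$\C_\Z[[\sigma]]$ of \cite{Ber05} is $\cO$, and the space $\hat K$ used
there lies between $K$ and $\A$.

\section{Fields and Mutual Rationality}

A \emph{field} $a$ on $V$ is an $\End(V)$-valued distribution
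$F\mapsto a_{\{F\}}$ such that $F\mapsto a_{\{F\}}v$ has rational
singularities for each $v\in V$. By Lemma~\ref{lem:kernel} this is the
same as a linear map
\[
a(\tau)\colon V\to\A(V),
\]
and $a_{\{F\}}v=\Tr(F(\tau)a(\tau)v)$ makes sense for all $F\in\A$. We
denote by $I$ the constant field $1_{\End(V)}$.

Fields $a,b$ are \emph{mutually rational} if, for some nonzero polynomial
$p$, the distribution $p(\tau_1-\tau_2)[a(\tau_1),b(\tau_2)]$ on
$K\otimes K$ is zero. Writing
$p(\tau_1-\tau_2)=\sum_ip_i(\tau_1)\tilde p_i(\tau_2)$, this means that
\[
\beta(F,G)=\sum_i\,[a_{\{p_iF\}},b_{\{\tilde p_iG\}}]
\]
vanishes for all $F,G\in K$.

\begin{lem}\label{lem:rational}
This condition holds if and only if, for all $m,n\in\Z$, the formal
series $p(m-n+z-w)[a(m+z),b(n+w)]$ is zero.
\end{lem}

\begin{proof}
The second condition says that $\beta$ vanishes on $E\times E$, where
$E=\bigoplus_n\C[z,z^{-1}]\subset\A$. Fix $G\in\A$ and $v\in V$. The map
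$F\mapsto\beta(F,G)v$ kills $q\cO$, where $q$ is a nonzero polynomial
clearing the poles of $a(\tau)v$ and of the
$a(\tau)b_{\{\tilde p_iG\}}v$. Since $\A=K+q\cO=E+q\cO$, this map
vanishes on $\A$ as soon as it vanishes on $K$ or on $E$. The same holds
in the variable $G$. So both conditions say that $\beta$ vanishes on
$\A\times\A$.
\end{proof}

From now on an identity in variables $\tau_1,\tau_2,\dots$ means the
family of identities between formal series obtained by putting
$\tau_1=m+z$, $\tau_2=n+w$, and so on. We will use the following
consequence of the Leibniz rule. If $Q$ is a polynomial, $X$ a formal
series and $\partial$ a partial derivative, then
\begin{equation}\label{eq:leibniz}
QX=0\quad\text{implies}\quad Q^{j+1}\partial^jX=0\quad(j\ge0).
\end{equation}
Indeed, differentiating $Q^{j}\partial^{j-1}X=0$ and multiplying by $Q$
gives the next case. In particular, shifts and derivatives of mutually
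rational fields are mutually rational.

\section{Normal Ordered Products}

Let $a,b$ be mutually rational, with polynomial $p$, and put
\begin{equation}\label{eq:Phi}
\Phi(\tau_1,\tau_2)=p(\tau_1-\tau_2)a(\tau_1)b(\tau_2)
=p(\tau_1-\tau_2)b(\tau_2)a(\tau_1).
\end{equation}
Consider $\Phi(m+z,n+w)v$ for $v\in V$. By the first expression its pole
in $w$ is no worse than that of $b(n+w)v$. By the second its pole in $z$
is no worse than that of $a(m+z)v$. So it lies in
$V[[z,w]][z^{-1},w^{-1}]$, where we may put $z=w$. The same bounds show
that
\begin{equation}\label{eq:Phidj}
\Phi_{d,j}(\tau)=(\partial_1^{(j)}\Phi)(\tau+d,\tau),
\qquad d\in\Z,\ j\ge0,
\end{equation}
has only finitely many poles on $v$. Hence $\Phi_{d,j}$ is a field.

For $F\in\A$ we write $a*_Fb$ for the \emph{$F$-th normal ordered
product}, denoted $a(\tau)_{\{F\}}b(\tau)$ in \cite[Ch.~6, \S3]{Ber05}.
Its component at $n$ is
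\begin{multline}\label{eq:product}
\sum_{m\in\Z}\Res_z\Bigl(a(m+z)b(n+w)\,\iota_{z,w}F(m-n+z-w)\\
-b(n+w)a(m+z)\,\iota_{w,z}F(m-n+z-w)\Bigr).
\end{multline}
Here $\iota_{z,w}$ and $\iota_{w,z}$ are the embeddings of
$\C[[z,w]][(z-w)^{-1}]$ in $\C((z))((w))$ and $\C((w))((z))$. The two
expansions of $F$ are Bergvelt's twisted exponentials $\cR^S(F)$ and
$\cL^S(F)$, written in the basis $T^n\partial^{(k)}$ of $H_T[\partial]$.
For $F=1/\tau$ we get the familiar
$a_{\mathrm{Hol}}b+b\,a_{\mathrm{Sing}}$, with $a$ split according to
\eqref{eq:split}.

\begin{lem}\label{lem:product}
Let $\sum_{d,j}c_{d,j}(\tau-d)^{-j-1}\in\Ksing$ be the sum of the
principal parts of $F/p$. Then
\[
a*_Fb=\sum_{d,j}c_{d,j}\,\Phi_{d,j}.
\]
In particular $a*_Fb$ is a field, and it depends only on $F$ modulo
$p\cO$.
\end{lem}

\begin{proof}
Put $G=F/p$. By \eqref{eq:Phi} the term $m=n+d$ of \eqref{eq:product} is
\[
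\Res_z\ \Phi(n+d+z,n+w)\,(\iota_{z,w}-\iota_{w,z})G(d+z-w).
\]
The two embeddings agree on $\C[[z,w]]$, so only the principal part of
$G$ at $d$ contributes. By the binomial theorem
\[
(\iota_{z,w}-\iota_{w,z})(z-w)^{-j-1}
=\sum_{k\in\Z}\binom kj w^{k-j}z^{-k-1}.
\]
Multiplying by this series and taking $\Res_z$ is the same as applying
$\partial_z^{(j)}$ and putting $z=w$.
\end{proof}

\begin{lem}[Dong's Lemma]\label{lem:Dong}
If a field $c$ is mutually rational with $a$ and with $b$, then it is
mutually rational with $a*_Fb$.
\end{lem}

\begin{proof}
There are nonzero polynomials $q,r$ such that
$Q=q(\tau_1-\tau_3)r(\tau_2-\tau_3)$ kills
$[\Phi(\tau_1,\tau_2),c(\tau_3)]$. By \eqref{eq:leibniz}, $Q^{j+1}$ kills
$[\partial_1^{(j)}\Phi,c(\tau_3)]$. On a vector, each coefficient of this
commutator in the third variable lies in $V[[z,w]][z^{-1},w^{-1}]$, so we
may put $\tau_1=\tau_2+d$. Then $Q$ becomes a nonzero polynomial in
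$\tau_2-\tau_3$. Thus $c$ is mutually rational with every $\Phi_{d,j}$,
and Lemma~\ref{lem:product} finishes the proof.
\end{proof}

\chapter{$H_T$-Vertex Algebras}
\label{chap:VA}

\section{Vacuum and Skew-Symmetry}

Fix a vector $1_V\in V$, the \emph{vacuum}. Call a field $a$
\emph{creative} if $a(\tau)1_V$ has no poles. Its \emph{state} is then
$s(a)=a(\tau)1_V|_{\tau=0}$.

Let $a,b$ be creative and mutually rational, and put $\psi=\Phi1_V$. By
\eqref{eq:Phi} this has no poles in either variable, and its restrictions
to the axes are
\begin{equation}\label{eq:axes}
\psi(\tau,0)=p(\tau)\,a(\tau)s(b),\qquad
\psi(0,-\tau)=p(\tau)\,b(-\tau)s(a).
\end{equation}

\begin{lem}\label{lem:state}
The field $a*_Fb$ is creative, with state $a_{\{F\}}s(b)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:product} it is creative, and by \eqref{eq:axes} its
state is
\[
\sum_{d,j}c_{d,j}(\partial_1^{(j)}\psi)(d,0)
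=\Tr\Bigl(\frac{F(\tau)}{p(\tau)}\,\psi(\tau,0)\Bigr)=a_{\{F\}}s(b).
\qedhere
\]
\end{proof}

Let $T,D$ be operators on $V$ with $T$ invertible, $T1_V=1_V$ and
$D1_V=0$. Call a field $a$ \emph{$T$-covariant} if
$Ta(\tau)T^{-1}=a(\tau+1)$, and \emph{$D$-covariant} if
$[D,a]=\partial a$. Call it \emph{covariant} if it is both. The factor
$p(\tau_1-\tau_2)$ is translation invariant. So if $a$ and $b$ are
$T$-covariant, respectively $D$-covariant, then
\begin{equation}\label{eq:cov}
T\Phi T^{-1}=\Phi(\tau_1+1,\tau_2+1),\quad\text{respectively}\quad
[D,\Phi]=(\partial_1+\partial_2)\Phi.
\end{equation}
By \eqref{eq:Phidj} and Lemma~\ref{lem:product}, each kind of covariance
therefore passes from $a$ and $b$ to $a*_Fb$.

\begin{lem}[Skew-Symmetry]\label{lem:skew}
Put $\cR(n+z)=T^ne^{zD}$. If $a,b$ are creative, covariant and mutually
rational, then
\[
a(\tau)s(b)=\cR(\tau)\,b(-\tau)s(a).
\]
\end{lem}

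\begin{proof}
Applying \eqref{eq:cov} to $1_V$ and using Taylor's formula we get
\[
\psi(\tau_1+\tau,\tau_2+\tau)=\cR(\tau)\psi(\tau_1,\tau_2).
\]
Each component is an identity of power series in three variables, so we
may put $\tau_1=0$ and $\tau_2=-\tau$. Now use \eqref{eq:axes} and cancel
the unit $p$.
\end{proof}

\section{Definition and Uniqueness}

In terms of kernels, the definition in \cite[Ch.~6, \S\S4--5]{Ber05}
reads as follows.

\begin{defn}
An \emph{$H_T$-vertex algebra} consists of a vector space $V$, a vector
$1_V$ and a linear map $v\mapsto Y(v,\tau)$ from $V$ to the fields on
$V$, subject to four axioms.
\begin{itemize}
\item (Vacuum) $Y(1_V,\tau)=I$, and $Y(v,\tau)$ is creative with state
  $v$. We put $\cR_V(\tau)v=Y(v,\tau)1_V$.
\item ($H_T$-covariance) $Y(\cR_V(n)v,\tau)=Y(v,\tau+n)$ for all
  $n\in\Z$.
\item (Skew-symmetry) $Y(u,\tau)v=\cR_V(\tau)Y(v,-\tau)u$.
\item (Mutual rationality) Any two of the fields $Y(v,\tau)$ are mutually
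  rational.
\end{itemize}
\end{defn}

Bergvelt's operators $(T^n\partial^{(k)})_V$ are by definition the
coefficients of $\cR_V(n+z)$, so $\cR_V$ is his exponential operator and
$\cR_V(n)$ is the action of $T^n$. His antipodal vertex operator is
$Y(v,-\tau)$. (As a distribution this is
$F\mapsto-v_{\{F(-\tau)\}}$. The sign is missing in \cite{Ber05}, but it
is forced by skew-symmetry for $u=v=1_V$.)

\begin{thm}[Goddard's Uniqueness]
Let $V$ be an $H_T$-vertex algebra and $g\in V$. If a field $c$ is
mutually rational with every $Y(v,\tau)$ and $c(\tau)1_V=\cR_V(\tau)g$,
then $c(\tau)=Y(g,\tau)$.
\end{thm}

\begin{proof}
Take $a=c-Y(g,\tau)$ and $b=Y(v,\tau)$. Since $a(\tau)1_V=0$, the second
expression in \eqref{eq:Phi} gives $\psi=0$. So $a(\tau)v=0$ by
\eqref{eq:axes}.
\end{proof}

\section{Existence}

\begin{thm}[Existence]\label{thm:existence}
Let $V$ be an $H_T$-module, let $1_V\in V$, and let $\{f^\alpha\}$ be a
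family of fields on $V$. Assume that
\begin{enumerate}
\item each $f^\alpha$ is $T$-covariant,
\item $T1_V=1_V$,
\item each $f^\alpha$ is creative,
\item $f^\alpha$ and $f^\beta$ are mutually rational for all
  $\alpha,\beta$,
\item the vectors
  $f^{\alpha_1}_{\{F_1\}}\cdots f^{\alpha_k}_{\{F_k\}}1_V$, with $k\ge0$
  and $F_i\in\A$, span $V$.
\end{enumerate}
Consider the rule
\begin{equation}\label{eq:rule}
Y\bigl(f^{\alpha_1}_{\{F_1\}}\cdots f^{\alpha_k}_{\{F_k\}}1_V,\tau\bigr)
=f^{\alpha_1}*_{F_1}\bigl(\cdots(f^{\alpha_k}*_{F_k}I)\bigr),
\end{equation}
and let $\cF$ be the span of the right hand sides. Then the following are
equivalent.
\begin{enumerate}
\item[\textup{(a)}] If $a\in\cF$ and $a(\tau)1_V$ has value zero at every
  integer, then $a(\tau)1_V=0$.
\item[\textup{(b)}] There is an operator $D$ on $V$ with $D1_V=0$ and
  $[D,f^\alpha]=\partial f^\alpha$ for all $\alpha$.
\item[\textup{(c)}] The rule \eqref{eq:rule} gives a well defined linear
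  map $Y$, and $Y$ makes $V$ an $H_T$-vertex algebra.
\end{enumerate}
When they hold, $Y(s(f^\alpha),\tau)=f^\alpha(\tau)$ and
$\cR_V(n+z)=T^ne^{zD}$.
\end{thm}

Conditions (1)--(5) are the hypotheses of \cite[Ch.~6, \S9]{Ber05},
without the requirement that $f^\alpha\mapsto s(f^\alpha)$ be injective.
By \eqref{eq:dense} and Lemma~\ref{lem:product}, neither (5) nor $\cF$
changes if the $F_i$ are restricted to $K$ or to $\hat K$. Condition (a)
is contained in the convention recalled in Section~\ref{sec:method}. So
Bergvelt's theorem follows from the implication (a)$\Rightarrow$(c).

\begin{proof}
Let $\mathcal M$ be the space of fields that are mutually rational with
every $f^\alpha$. By (4) it contains the $f^\alpha$. By
Lemma~\ref{lem:Dong} and induction on $k$, each right hand side of
\eqref{eq:rule} is defined and is mutually rational with all of
$\mathcal M$. In particular $\cF\subset\mathcal M$, and so any two fields
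in $\cF$ are mutually rational. They are $T$-covariant by \eqref{eq:cov}.
By Lemma~\ref{lem:state} they are creative, and the state of the right
hand side of \eqref{eq:rule} is the vector on the left. Hence
$s\colon\cF\to V$ is onto by (5), and the rule says that
$Y(s(a),\tau)=a(\tau)$ for $a\in\cF$.

(a)$\Rightarrow$(b). For $a\in\cF$ the value of $a(\tau)1_V$ at $n$ is
$T^ns(a)$. So by (a), $s(a)=0$ implies $s(\partial a)=0$, and we can
define $D$ by $Ds(a)=s(\partial a)$. Then $D1_V=s(\partial I)=0$. Let
$f=f^\alpha$, and choose one polynomial $p$ that serves for the pairs
$(f,a)$, $(\partial f,a)$ and $(f,\partial a)$. Since
$\partial_1+\partial_2$ kills $p(\tau_1-\tau_2)$, Lemma~\ref{lem:product}
gives
\[
\partial(f*_Fa)=(\partial f)*_Fa+f*_F\partial a.
\]
Taking states we get
$Df_{\{F\}}s(a)=(\partial f)_{\{F\}}s(a)+f_{\{F\}}Ds(a)$. This says that
$[D,f]=\partial f$.

(b)$\Rightarrow$(c). All fields in $\cF$ are now covariant. Let $a$ be
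any creative covariant field that is mutually rational with all of $\cF$.
By Lemma~\ref{lem:skew},
\begin{equation}\label{eq:key}
a(\tau)s(b)=\cR(\tau)\,b(-\tau)s(a),\qquad b\in\cF.
\end{equation}
As $s(b)$ runs through $V$, we see that \emph{such a field is determined
by its state}. In particular $s\colon\cF\to V$ is bijective, and $Y$ is
its inverse.

The vacuum axiom and mutual rationality have already been shown. Taking
$b=I$ in \eqref{eq:key} gives $\cR_V=\cR$, and then \eqref{eq:key} is the
skew-symmetry axiom. The field $Y(v,\tau+n)$ is creative, covariant and
mutually rational with all of $\cF$, and its state is $T^nv$. So it
equals $Y(T^nv,\tau)$, which is $H_T$-covariance. Finally
$f^\alpha=f^\alpha*_{1/\tau}I$ lies in $\cF$, by Lemma~\ref{lem:product}
with $p=1$. So $Y(s(f^\alpha),\tau)=f^\alpha(\tau)$.

(c)$\Rightarrow$(a). If $a\in\cF$ and $s(a)=0$, then $a=Y(0,\tau)=0$.
\end{proof}

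\begin{remark}
The argument used for $Y(v,\tau+n)$ applies equally to derivatives and,
by Lemmas~\ref{lem:Dong} and~\ref{lem:state}, to products. It gives
\[
Y(Dv,\tau)=\partial Y(v,\tau),\qquad
Y(u_{\{F\}}v,\tau)=Y(u,\tau)*_FY(v,\tau),
\]
where $u_{\{F\}}v=\Tr(F(\tau)Y(u,\tau)v)$.
\end{remark}

\begin{example}\label{ex:counter}
Conditions (1)--(5) alone do not imply (c). Let $V=\C[x]/(x^2)$, with
$1_V=1$ and $T$ the identity. Take a single field $f$, multiplication by
$x\cos2\pi\tau$. It has state $x$, and (1)--(5) hold. But
$f_{\{1/\tau^2\}}1_V=0$, whereas $f*_{1/\tau^2}I=\partial f\ne0$. So
\eqref{eq:rule} is not well defined.
\end{example}

\section{Affine and Toda Vertex Algebras}

Let $U$ be a vector space, and write $X_{\{F\}}$ for the element
$X\otimes F$ of $\cL=U\otimes K$. Suppose that $\cL$ has a Lie bracket of
the form
\begin{equation}\label{eq:bracket}
[X_{\{F\}},Z_{\{G\}}]=\sum_{|d|,|e|\le N}
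\gamma_{d,e}(X,Z)_{\{F(\tau+d)G(\tau+e)\}},
\end{equation}
with bilinear maps $\gamma_{d,e}\colon U\times U\to U$. Then
$\cL_{\mathrm{ann}}=U\otimes\C[\tau]$ is a subalgebra. Inducing from its
trivial module we get
\[
V=\mathcal U(\cL)\otimes_{\mathcal U(\cL_{\mathrm{ann}})}\C,\qquad
1_V=1\otimes1.
\]
The \emph{current} $X(\tau)$ is the $\End(V)$-valued distribution
$F\mapsto X_{\{F\}}$.

\begin{prop}\label{prop:currents}
$V$ is an $H_T$-vertex algebra, with
$Y(X_{\{1/\tau\}}1_V,\tau)=X(\tau)$ for all $X\in U$.
\end{prop}

\begin{proof}
We first show that the currents are fields. We claim that each $v\in V$
is killed by $U\otimes q\,\C[\tau]$, for some nonzero polynomial $q$ with
integer roots. The vectors with this property form a subspace containing
$1_V$. Suppose that $q$ serves for $v$, and let $r$ be the denominator of
$G\in K$. If a polynomial $F$ is divisible by
$\prod_{|k|\le2N}(qr)(\tau+k)$, then $F$ and all the
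$F(\tau+d)G(\tau+e)$ in \eqref{eq:bracket} lie in $q\,\C[\tau]$. So
$X_{\{F\}}Z_{\{G\}}v=0$, and the claim follows. By the Chinese remainder
theorem, the map $F\mapsto X_{\{F\}}v$ on $\C[\tau]$ is then a finite
combination of Taylor coefficients of $F$ at integers, with coefficients
in $V$. Since $\partial^{(k)}F(n)=\Tr(F\cdot(\tau-n)^{-k-1})$, it has
rational singularities.

The currents are creative and generate $V$, by construction. They are
mutually rational with $p(x)=\prod_{|k|\le2N}(x-k)$, because the
substitution $\tau_1=\tau+d$, $\tau_2=\tau+e$ in \eqref{eq:bracket} sends
$p(\tau_1-\tau_2)$ to $p(d-e)=0$.

The map $X_{\{F\}}\mapsto X_{\{F(\tau-1)\}}$ is an automorphism of $\cL$,
and $X_{\{F\}}\mapsto-X_{\{F'\}}$ is a derivation. Both preserve
$\cL_{\mathrm{ann}}$. So they induce an invertible operator $T$ and an
operator $D$ on $V$, with $T1_V=1_V$ and $D1_V=0$. The currents are
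covariant by \eqref{eq:action}. Thus (1)--(5) and (b) of
Theorem~\ref{thm:existence} hold.
\end{proof}

\begin{example}
Let $U=\mathfrak g$ be a Lie algebra, and put
$[X_{\{F\}},Z_{\{G\}}]=[X,Z]_{\{FG\}}$. Then $V$ is the affine
$H_T$-vertex algebra $V(\mathfrak g)$ of \cite[Ch.~6, \S10]{Ber05}.
\end{example}

\begin{example}
Let $U=\C B\oplus\C C$. Let $B\otimes K$ and $C\otimes K$ be Abelian, and
put
\[
[B_{\{F\}},C_{\{G\}}]=C_{\{(F(\tau-1)-F(\tau))G(\tau)\}}.
\]
The Jacobi identity holds because the $B_{\{F\}}$ act on $C\otimes K$ by
commuting operators. The bracket has the form \eqref{eq:bracket} with
$N=1$, and $V$ is the Toda vertex algebra of \cite[Ch.~6, \S11]{Ber05}.
\end{example}

\begin{remark}
The Toda $H_T$-vertex Poisson algebra of \cite[Ch.~5, \S2]{Ber05} also
has a quick construction, by a known correspondence (\cite{GK},
\cite{DKVW}). On $\C[T^nB,T^nC;\,n\in\Z]$ let the $T^nB$ Poisson commute
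among themselves, and likewise the $T^nC$, and put
\[
\{T^mB,T^nC\}=(\delta_{m,n-1}-\delta_{m,n})\,T^nC.
\]
This is a Lie bracket on the span of the generators, because the $T^mB$
act by commuting diagonal operators. So it extends to a $T$-invariant
Poisson bracket. The products $f_ng=\{T^nf,g\}$ are derivations in $g$,
vanish for large $|n|$, and satisfy $(Tf)_n=f_{n+1}$. The remaining two
axioms are $f_ng=-T^n(g_{-n}f)$ and $[f_m,g_n]=(f_{m-n}g)_n$. By
$T$-invariance these are the skew-symmetry and the Jacobi identity of the
bracket.
\end{remark}

\end{document}
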